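# Two Effective Metrics for the Relativistic Two-Body Problem: A Repaired XOB and Its Optimal Accuracy at All Post-Newtonian Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact one-body (XOB) method describes a binary by a sum of two proper-time Lagrangians. It was claimed to agree with the post-Newtonian (PN) series to all orders. We show that the claim fails at 1PN, and we determine what such a Lagrangian can achieve. For every mass ratio there are two static, spherically symmetric, energy-independent metrics that reproduce the conservative dynamics at all eccentricities $e$ through 3PN, and through $e^8$ at every higher PN order, tails included. No energy map or extra momentum term is used. This accuracy is optimal: no local PN Hamiltonian of the usual polynomial type reproduces the 4PN $e^{10}$ term, and one metric does not suffice.

---

***Introduction.*** Analytical waveform models need a compact description of the relative motion of two bodies. The effective-one-body (EOB) method obtains one from geodesic motion in a single metric, followed by a nonlinear map of the energy [3]. Purely metric descriptions have had limited reach. Without the energy map, Buonanno and Damour reached 2PN and expected that no higher order would be possible [3]. A 3PN geodesic model exists if the linearised metric and the energy map are both modified [4]. To all PN orders, one metric captures circular orbits and their periastron advance, that is, the dynamics through $e^2$ [5].

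Higher accuracy has required non-geodesic momentum terms [4,6,7] or metrics that depend on the energy of the orbit [8,9]. With the nonlocal tails included, the explicit bound-orbit Hamiltonians of [7,10,11] are given through $e^8$ at 4PN.

Zeng's XOB method [1,2] uses two metrics, or *patches*, and adds their proper-time Lagrangians. Actions of this form also occur in bigravity and multimetric Finsler geometry [12]. The main theoretical claim of [2] is that two Schwarzschild patches reproduce the PN series to all orders. We first show that this is false. We then prove that two suitably deformed patches reach the highest accuracy available to any local PN Hamiltonian. The two-patch idea is Zeng's, and the radial-momentum gauge used below is that of Damour, Jaranowski and Schäfer [4,6].

***The key idea of deformed patches.*** Set $G=c=M=1$, where $M=M_A+M_B$, and measure Lagrangians, energies and actions per reduced mass. Write $X_i=M_i/M$, $\nu=X_AX_B$, $u=1/r$, $s=v^2$ and $\theta=r^2\dot\varphi^2$. An $N$-patch Lagrangian is

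$$
L=\text{const}-\sum_{i=1}^N m_i\sqrt{A_i(u)-B_i(u)\dot r^2-C_i(u)\theta}. \tag{1}
$$

Here $m_i>0$, $A_i(0)=1$ and $B_i(0)=C_i(0)=\lambda_i>0$. Each metric is asymptotically flat in its own radius $\sqrt{\lambda_i}\,r$. We impose the Newtonian limit $L=s/2+u+\cdots$, so $\sum m_i\lambda_i=1$.

XOB is the case

$$
m_i=1/X_i,\qquad \lambda_i=X_i^2,\qquad A_i=1-2\lambda_iu,\qquad B_i=\lambda_i/A_i,\qquad C_i=\lambda_i .
$$

Its circular orbits obey $\Omega^2=u^3$. With $x=\Omega^{2/3}$, their binding energy is

$$
E_{\rm XOB}=\sum_i m_i\left[\frac{1-2\lambda_ix}{\sqrt{1-3\lambda_ix}}-1\right]=-\frac x2+\frac38(1-3\nu)x^2+O(x^3).
$$

General relativity (GR) gives $-x/2+(9+\nu)x^2/24+O(x^3)$ [13]. Hence

$$
E_{\rm XOB}-E_{\rm GR}=-\tfrac76\,\nu x^2+O(x^3). \tag{2}
$$

The whole 1PN Lagrangian of XOB is the test-particle one multiplied by $\sum m_i\lambda_i^2=1-3\nu$. Its periastron advance is therefore $6\pi(1-3\nu)/J^2$ instead of $6\pi/J^2$, four times too small for equal masses.

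Both discrepancies are gauge invariant. The argument of [2] makes a separate radial substitution in each PN coefficient and discards remainders that depend on $E$ and $J$. That substitution is not a canonical transformation of the full Hamiltonian, and adding a function of $E$ and $J$ changes the orbital frequencies.

The repair is to leave the metrics free. Two patches contain six functions of $u$, and one is removed by the choice of $r$. Agreement through $e^8$ imposes five conditions at each order in $u$. The difficulty is to show that these nonlinear conditions have a real solution with positive masses at every order.

All series below are formal. The admissible monomials are $u^k(\ln u)^l(p^2)^h p_r^{2j}$ with $k\in\{0,1,\frac32,2,\frac52,\dots\}$, where $l=0$ if $k\le1$ and $j=0$ if $k=0$. We call $k$ the *order* and $k+h+j$ the *weight*. Weight $n+1$ is $n$PN, and each weight contains finitely many terms.

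A Hamiltonian is *local* if it equals $H_0=p^2/2-u$ plus admissible terms of weight greater than one. The metric functions in (1) are admissible series in $u$, so the Hamiltonian of (1) is local.

Let $I_r$ be the radial action, $\mathcal N=I_r+J$ and $e^2=1-J^2/\mathcal N^2$. The Delaunay Hamiltonian $H(\mathcal N,e^2)$ contains the gauge-invariant bound dynamics. Two dynamics *agree through $e^{2m}$* if their Delaunay Hamiltonians differ by $O(e^{2m+2})$.

We use four inputs from GR for nonspinning bodies.

**(G1)** The $n$PN term of the Delaunay Hamiltonian is $\mathcal N^{-2n-2}$ times a polynomial in $\ln\mathcal N$ whose coefficients are power series in $e^2$. Half-integer $n$ first occurs at $11/2$. Through 3PN the dynamics is local. This is the standard form of the PN expansion [6,7], and we assume it at orders not yet computed.

**(G2)** Through 5PN and $p_r^8$, the coefficients of $u$ and $u^2$ in the EOB potentials contain no $\ln u$ [6,7].

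**(G3)** Through 3PN, $I_r=-J+T(E)+\Phi(E)/J+O(J^{-3})$. Writing $\sqrt{-2E}\,T=1+\sum t_jE^j$ and $\Phi=3+\sum\Phi_jE^j$, the coefficients are [13,14]

$$
t_1=\frac{15-\nu}{4},\qquad t_2=\frac{35+30\nu+3\nu^2}{32},\qquad t_3=\frac{-21+105\nu-15\nu^2-5\nu^3}{128},
$$

$$
\Phi_1=\tfrac{15}2-3\nu,\qquad \Phi_2=\tfrac{15}4(1-\nu)+3\nu^2 .
$$

**(G4)** The 4PN dynamics is a local Hamiltonian, polynomial in $\nu$, plus a tail term whose orbit average is [6]

$$
\bar H_{\rm tail}=\frac{64\nu}{5a^5}\sum_{\ell\ge1}g(\ell,e)\ln(\ell\tau a^{-3/2}). \tag{3}
$$

Here $a=\mathcal N^2$, $\tau$ is a constant, and $g$ is the Peters–Mathews function [15].

***Accuracy of the patch models and comparison.*** The following results are proved in the supplementary material.

**Theorem 1.** *Let $0<\nu\le1/4$. There is $\eta_0>0$ such that, for every $\eta\in(0,\eta_0)$ outside a countable set, there is a two-patch Lagrangian with*

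$$
\lambda_1=1,\quad \lambda_2=1/\eta,\quad m_1=1-\kappa\eta^2,\quad m_2=\kappa\eta^3,\quad \kappa=\tfrac54\nu(32+3\nu)+O(\eta),
$$

*which agrees with GR at all eccentricities through 3PN, and through $e^8$ at every PN order.*

The only numerical GR data used in the existence proof are $t_1$ and $t_2$. The theorem therefore holds for any values of the higher coefficients consistent with (G1) and (G2).

**Theorem 2.** *Let $0<\nu\le 1/4$.*

*(a) No local Hamiltonian agrees with GR through $e^{10}$ up to 4PN. In particular, additional patches cannot improve Theorem 1 to $e^{10}$.*

*(b) No one-patch Lagrangian agrees with GR through 3PN.*

*(c) Even with an arbitrary power-series energy map, one patch cannot agree with GR through $e^8$ up to 4PN, except possibly for finitely many $\nu$.*

Part (b) confirms the expectation of [3]. The obstruction in (a) is implicit in the $e^{10}$ expansion of [7]; we give a short arithmetic proof.

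**Theorem 3.** *Let $K$ be any local Hamiltonian. Choose $m_i>0$ and distinct $\lambda_i>0$ with $\sum_{i=1}^N m_i\lambda_i=1$. There are unique isotropic patches ($B_i=C_i$) that agree with $K$ through $e^{4N-2}$ at every PN order. They agree with $K$ at all eccentricities through $(2N-1)$PN.*

For unequal masses, Theorem 3 allows XOB's own $m_i$ and $\lambda_i$ to be kept. Changing only the potentials gives agreement with GR through 3PN, and through $e^6$ at all orders.

| Model | Energy map | Exact for all $e$ through | At all PN orders through |
|---|---|---|---|
| XOB [1,2] | none | Newtonian order | fails at $e^0$ |
| One metric [3,5] | none or standard | 2PN | $e^2$ |
| One metric [4] | modified | 3PN | $e^2$ |
| **Two metrics, Theorem 1** | **none** | **3PN** | $\boldsymbol{e^8}$ |
| Limit for local Hamiltonians | any | 3PN | $e^8$ |

Standard EOB reaches $e^8$ with an energy map and three non-geodesic potentials. Theorem 1 replaces all of these by a second metric.

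***Conclusion.*** The original XOB dynamics is not equivalent to GR, but its two-patch structure admits an all-orders theorem. Two metrics reproduce the conservative PN series as far as any local polynomial Hamiltonian can, and one metric falls short.

These are statements about formal series. We make no claim about convergence, merger waveforms or black-hole interiors. In Theorem 1 the second patch has a narrow light cone, $v^2\lesssim\eta$, which limits its use as a resummation. The models of Theorem 3 have no such restriction, since their $\lambda_i$ may be chosen freely.

---

## Supplementary Material

Part A sets up a normal form and proves Theorem 3. Part B proves Theorem 1, and Part C proves Theorem 2. Throughout, $D=u\,d/du$ and $c_j=4^{-j}\binom{2j}{j}$. For $k>0$ and $i\ge0$, the operator $D+2i$ is invertible on functions of the form $u^k\times$ (polynomial in $\ln u$).

### *Part A*

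**Lemma.**

*(i) Every local Hamiltonian is canonically equivalent to a unique normal form*

$$
H_0+\sum_{k\ge1,\ j\ge0,\ k+j>1}d_{k,j}\,u^kp_r^{2j},
$$

*where $d_{k,j}$ is a polynomial in $\ln u$ that depends only on terms of order at most $k$.*

*(ii) Two local Hamiltonians agree through $e^{2m}$ up to $n$PN if and only if their $d_{k,j}$ coincide for $j\le m$ and $k+j\le n+1$.*

*(iii) Change $L$ by $\delta L$ of lowest order $k\ge1$, keeping the Newtonian part fixed. The lower-order coefficients are unchanged, and $\delta d_{k,j}$ is linear in the order-$k$ part of $\delta L$. On $\psi(u)f(s)$ this map is triangular and invertible, with $j$ matched to the power of $s$. On*

$$
\big[\theta\,\psi-s\,(1-D^{-1})\psi\big]f(s) \tag{A1}
$$

*it vanishes.*

*Proof.* Put $\epsilon=p^2-2u$, and let $\simeq$ denote equality up to a Poisson bracket with $H_0$. Differentiating $rp_r$ and $rp_r^{2j+1}\psi(u)$ along the Kepler flow gives

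$$
\epsilon\simeq-u,\qquad (2j+1)(\epsilon+u)\,\psi\,p_r^{2j}\simeq p_r^{2j+2}\,(D+2j)\psi. \tag{A2}
$$

These relations may be multiplied by any function of the conserved quantity $\epsilon$. They reduce each admissible monomial to normal-form monomials of the same weight and no lower order.

The generators have the form $rp_rF$ with $F$ admissible and of positive weight. The bracket of $rp_rF$ with an admissible term is admissible, and orders and weights add. Lie transformations, applied weight by weight, therefore give the normal form with the stated dependence on orders.

The Kepler average of a normal-form monomial is

$$
\big\langle u^k(\ln u)^lp_r^{2j}\big\rangle=c_j\,a^{-k-j}(-\ln a)^l\,e^{2j}+O(e^{2j+2}). \tag{A3}
$$

The derivative of the Delaunay Hamiltonian with respect to a coefficient is the orbit average of the corresponding monomial, and $p_r^2=O(e^2)$ on the orbit. Changing $d_{k,j}$ therefore changes the Delaunay Hamiltonian by $O(e^{2j})$ at all PN orders, and by (A3) at the first affected order. Considering the lowest weight, and then the lowest $j$, at which two normal forms differ proves (ii) and uniqueness.

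For (iii), the order-$k$ change of $H$ is $-\delta L$ evaluated at the free velocity $v(p)$. Apply the transformation that normalises $H$. Its order-zero generators act linearly on this change and add only higher weights. Its other generators add only higher orders. By (A2), $\psi s^j$ then contributes

$$
-\,p_r^{2j}\prod_{i<j}\frac{D+2i}{2i+1}\,\psi
$$

plus terms of higher $j$ or higher order. This proves triangularity and invertibility. Finally, (A1) is the derivative of $r\dot r f(s)D^{-1}\psi$ along free motion, so a canonical transformation removes it at order $k$. ∎

**The GR target.** By (G1) and (A3) we can choose, weight by weight, coefficients $d_{k,j}$ with $j\le4$ that reproduce GR through $e^8$. From 4PN on, these have $k=n+1-j\ge1$. Call the resulting normal form $K_{\rm GR}$. It agrees with GR at all eccentricities through 3PN. By (G1) and (G2), its $d_{3/2,j}$ vanish and its $d_{1,j}$ and $d_{2,j}$ are constants.

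**Proof of Theorem 3.** Write the $i$th square root as $\sqrt{1-\lambda_is-2\alpha_i(u)-2\beta_i(u)s}$. The order-$k$ coefficients first enter $L$ through

$$
u^k\sum_i m_i\,\frac{\alpha_{i,k}+\beta_{i,k}s}{\sqrt{1-\lambda_is}} .
$$

The sum ranges over the span of the $2N$ functions $(1-\lambda_is)^{\mp1/2}$. Their $j$th Taylor coefficients, multiplied by $(2j-1)/c_j$, are $(2j-1)\lambda_i^j$ and $-\lambda_i^j$. For $0\le j<2N$ these form a confluent Vandermonde system, which is nonsingular.

By Lemma (iii), the equations for $d_{k,0},\dots,d_{k,2N-1}$ can be solved uniquely, order by order in $k$. For $k=1$, the $j=0$ equation is the Newtonian normalisation. Lemma (ii) gives agreement through $e^{4N-2}$. Through $(2N-1)$PN every normal-form term has $j\le2N-1$, so the agreement there is exact. ∎

**The radial action.** Suppose that no half-integer powers or logarithms occur at orders $k\le2$. Sommerfeld's residue method [13] defines $T$ and $\Phi$ as in (G3). They are of order $G$ and $G^2$, so the $d_{k,j}$ with $k\le2$ determine them. The residue at infinity gives

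$$
t_j=-2^jd_{1,j}. \tag{A4}
$$

A single patch can be made isotropic by a change of $r$. With $y=(m+E)^2-m^2$, its mass shell is

$$
p^2=\frac BA(y+m^2)-Bm^2=P_0+P_1u+P_2u^2+\cdots .
$$

Each $P_k$ is affine in $y$, and

$$
P_0=\lambda y,\qquad T=\frac{P_1}{2\sqrt{-P_0}},\qquad \Phi=\frac{P_2}{2}. \tag{A5}
$$

The Newtonian limit requires $m=1/\lambda$ and $P_1=2+2qP_0$ for some constant $q$. Hence

$$
\sqrt{-2E}\,T=\frac{1+2qE+q\lambda E^2}{\sqrt{1+\lambda E/2}}. \tag{A6}
$$

### *Part B*

Put $u=\eta U$, $s=\eta S$ and $\theta=\eta\Theta$, and divide $L$ by $\eta$. This is a symmetry of the Kepler problem, and it multiplies $n$PN terms by $\eta^n$. We use the same symbols $p_r$ and $\epsilon$ for the rescaled variables. With $w=\kappa\eta^2$, take

$$
\frac L\eta=\text{const}-\frac{1-w}{\eta}\sqrt{1-\eta\,[S+2V(U)+2W(U)S]}+wF,
$$

$$
F=-\sqrt{1-S-2\alpha(U)-2\beta(U)S-2\gamma(U)\Theta}.
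$$

This has the form (1), with the masses of Theorem 1. A subscript $k$ denotes the coefficient of $U^k$. Apart from the constant, each weight is polynomial in $\eta$, $w$ and these coefficients. At $\eta=w=0$ the Lagrangian is $S/2+V+WS$.

Let $\Delta_{k,j}$ be the normal-form coefficient of this model minus that of the rescaled $K_{\rm GR}$. We must solve $\Delta_{k,j}=0$ for all $k$ and all $j\le4$.

**Step 1: the limiting equations at orders 1 and 2.** For now set $\gamma_2$ and all coefficients of $U^{3/2}$ to zero. The order-$3/2$ equations then hold. By Lemma (iii), the equations with $k=1,2$ and $j=0,1$ determine $V_k$ and $W_k$ analytically in the other parameters. Six equations remain, with $j=2,3,4$.

At $w=0$ the model is a single patch with $\lambda=1$. Scaling gives $\Delta_{k,j}=\eta^{k+j-1}\Delta^0_{k,j}$, with $\Delta^0_{k,j}$ independent of $\eta$.

The derivative with respect to $w$ at $\eta=w=0$ is a first-order perturbation of the Kepler problem. Write $F+1\simeq\sum F_{k,j}U^kp_r^{2j}$. The other contributions to this derivative are multiples of $S$, $U^k$ and $U^kS$, which (A2) reduces to terms with $j\le1$. Therefore, for $k=1,2$ and $j=2,3,4$,

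$$
\eta^{-2}\Delta_{k,j}=\delta_{k1}\delta_{j2}\,\Delta^0_{1,2}-\kappa F_{k,j}+O(\eta), \tag{B1}
$$

and the left side is analytic at $\eta=0$.

To find $\Delta^0_{1,2}$, put $\lambda=1$ in (A6). Matching $t_1$ gives $q=(16-\nu)/8$, so the single patch has $t_2=(35-2\nu)/32$. By (A4) and (G3),

$$
\Delta^0_{1,2}=\frac{\nu(32+3\nu)}{128}>0. \tag{B2}
$$

**Step 2: the coefficients $F_{k,j}$.** The case $j=0$ of (A2) gives

$$
U^k\Theta\simeq\frac{k-1}{k}\,\epsilon U^k+\frac{2k-1}{k}\,U^{k+1}. \tag{B3}
$$

Since $\Theta=J^2U^2$ and $J$ is conserved, applying this twice gives

$$
U^k\Theta^2\simeq\frac{(k-1)(k+1)}{k(k+2)}\,\epsilon^2U^k+O(U^{k+1}). \tag{B4}
$$

Induction on $j$ in (A2) also gives

$$
U\epsilon^j\simeq Up_r^{2j}-(2j-1)U^2p_r^{2j-2}+O(U^3)\quad(j\ge1),\qquad
U^2\epsilon^j\simeq \frac{U^2p_r^{2j}}{c_j}+O(U^3). \tag{B5}
$$

Define $z=\sqrt{1-\epsilon}$, $b=1+\alpha_1+\beta_1$, $b'=-\beta_1$ and $Y=b+b'z^2+\gamma_1\Theta$. Substituting $S=\epsilon+2U$,

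$$
F=-z+\frac{UY}{z}+\frac{U^2Y^2}{2z^3}+\frac{U^2(2\beta_1+\alpha_2+\beta_2\epsilon)}{z}+O(U^3).
$$

Now use $1-z=\epsilon/(1+z)\simeq-U/(1+z)$, together with (B3) and (B4). This yields $F+1\simeq Uf(\epsilon)+U^2h(\epsilon)+O(U^3)$, where

$$
f=\frac bz+b'z-\frac1{1+z},\qquad h=\frac{\rho}{z^3}+\frac{h_-}{z}+h_+z,\qquad 2\rho=b^2+b\gamma_1+\tfrac38\gamma_1^2 .
$$

The pair $(h_-,h_+)$ is an invertible affine function of $(\alpha_2,\beta_2)$. Let $f_j$ and $h_j$ be the Taylor coefficients in $\epsilon$. Equation (B5) gives

$$
F_{1,j}=f_j,\qquad F_{2,j}=h_j/c_j-(2j+1)f_{j+1}. \tag{B6}
$$

For any series in $\epsilon$, write $\hat f_j=(2j-1)f_j/c_j$. The functions we need transform as

$$
z\mapsto-1,\qquad z^{-1}\mapsto2j-1,\qquad z^{-3}\mapsto4j^2-1,\qquad (1+z)^{-1}\mapsto\frac{2j-1}{2j+2}. \tag{B7}
$$

**Step 3: a nondegenerate real solution.** Set $\eta=0$ in (B1). The equations $f_3=f_4=0$ read $5b-b'=5/8$ and $7b-b'=7/10$. Thus

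$$
b=\frac3{80},\qquad b'=-\frac7{16},\qquad f_2=\frac1{160},\qquad f_5=\frac7{10240}.
$$

The $(1,2)$ equation and (B2) then give

$$
\kappa=160\,\Delta^0_{1,2}=\tfrac54\nu(32+3\nu)>0 .
$$

By (B6), the three order-two equations are $\hat h_2=\hat h_3=0$ and $\hat h_4=63f_5$. The coefficients $h_\pm$ supply an arbitrary affine function of $j$. By (B7), the only remaining condition is the second difference, $8\rho=63f_5$. Explicitly,

$$
\frac38\gamma_1^2+\frac3{80}\gamma_1+\frac9{6400}=\frac{441}{40960}. \tag{B8}
$$

Since $9/6400<441/40960$, this equation has a simple positive root, which we choose.

The Jacobian is block triangular, with blocks for $(b,b')$, for $\kappa$, and for $(h_-,h_+,\gamma_1)$. The first block is nonsingular by the two linear equations above, and the second because $f_2\neq0$. The third is nonsingular by (B7), because $\partial\rho/\partial\gamma_1>0$. The implicit function theorem gives a solution analytic on some interval $0\le\eta<\eta_0$. Shrinking $\eta_0$, we have $m_1,m_2>0$ for $0<\eta<\eta_0$.

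**Step 4: all higher orders.** Proceed through $k=\frac52,3,\frac72,\dots$, and put $\sigma=k-1$. At order $k$ we use $V_k,W_k,\alpha_k,\beta_k$ and a fifth variation,

$$
\delta\gamma=\psi,\qquad \delta\beta=-(1-D^{-1})\psi,\qquad \psi\text{ of order }\sigma .
$$

By (A1), this variation leaves order $\sigma$ unchanged. No term has order $1/2$, and $2\sigma>k$. Its first effect is therefore at order $k$ and is linear in $\psi$. That effect involves only background terms of orders 0 and 1, which contain no logarithms.

The five equations $\Delta_{k,0}=\dots=\Delta_{k,4}=0$ thus form an inhomogeneous linear system for five polynomials in $\ln U$. Differentiation lowers the degree in $\ln U$, so the system is triangular in that degree. Its diagonal block is the $5\times5$ matrix $\mathsf M_k$ of responses to variations without logarithms.

The last three columns of $\mathsf M_k$ carry a factor $w$. Hence $w^{-3}\det\mathsf M_k$ is analytic on $[0,\eta_0)$, an interval independent of $k$. We show that it is nonzero at $\eta=0$.

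At $\eta=0$, reduce each variation to $U^k$ times a function of $\epsilon$. By (A2), its first five Taylor coefficients determine the five responses invertibly. The first four variations give $1$, $\epsilon$, $1/z$ and $\epsilon/z$. For the fifth, take $\psi=U^\sigma$ and write $Z=\Theta-(1-1/\sigma)\epsilon$. Then

$$
\delta F=\frac{U^\sigma Z}{z}+U^k\left[\frac{ZY}{z^3}-\frac{2(1-1/\sigma)}{z}\right]+\text{higher orders}.
$$

By (B3), the first term reduces to a multiple of $U^k/z$. By (B3) and (B4), the whole variation reduces to $U^k\Gamma_\sigma/z^3$ plus multiples of $U^k/z$ and $U^kz$. Here

$$
\Gamma_\sigma=b\left[\frac{\sigma}{\sigma+1}-\frac{\sigma-1}{\sigma}\right]+\frac{\gamma_1\sigma}{\sigma+1}\left[\frac{\sigma+2}{\sigma+3}-\frac{\sigma-1}{\sigma}\right]
=\frac{b}{\sigma(\sigma+1)}+\frac{3\gamma_1}{(\sigma+1)(\sigma+3)}>0 .
$$

The functions $1$ and $\epsilon$ control $j=0,1$. By (B7), the functions $z$, $z^{-1}$ and $z^{-3}$ are independent on $j=2,3,4$. Thus $w^{-3}\det\mathsf M_k\neq0$ at $\eta=0$, for every $k$.

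Each determinant therefore has at most countably many zeros in $(0,\eta_0)$. Outside their countable union, every step has a solution and leaves the earlier equations intact. Lemma (ii) completes the proof of Theorem 1. ∎

### *Part C*

**Proof of Theorem 2(a).** The instantaneous quadrupole flux is $\mathcal F=\frac8{15}\nu u^4(12p^2-11p_r^2)$. Its average is $\langle\mathcal F\rangle=\frac{32}5\nu a^{-5}\sum_\ell g(\ell,e)$ [15]. Using $-\ln a=\ln u+\ln(r/a)$, we rewrite (3) as

$$
\bar H_{\rm tail}=\big\langle\mathcal F\,(2\ln\tau+3\ln u)\big\rangle+R,\qquad
R=3\big\langle\mathcal F\ln(r/a)\big\rangle+\frac{64\nu}{5a^5}\sum_\ell g(\ell,e)\ln\ell .
$$

The first term in $\bar H_{\rm tail}$ is the average of an admissible expression, so we absorb it into the local part. If a local Hamiltonian agreed with GR through $e^{10}$ up to 4PN, the Lemma would give

$$
R=\sum_{j=0}^4\big\langle \delta_j\,u^{5-j}p_r^{2j}\big\rangle+O(e^{12}), \tag{C1}
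$$

for some polynomials $\delta_j$ in $\ln u$. Since $a^5R$ is independent of $a$, (A3) forces each $\delta_j$ to be constant.

Expansion in the eccentric anomaly shows that $a^5\langle u^{5-j}p_r^{2j}\rangle$ and $a^5\nu^{-1}\langle\mathcal F\ln(r/a)\rangle$ have rational Taylor coefficients in $e^2$. The same holds for $g(\ell,e)$, and for $\ell\ge2$ the formula of [15] gives

$$
g(\ell,e)=\frac{\ell^4}{16}\left[\frac{(\ell e/2)^{\ell-2}}{(\ell-2)!}\right]^2\big(1+O(e^2)\big).
$$

Only harmonics $\ell\le6$ contribute through $e^8$. The first five equations in (C1) therefore place every $\delta_j/\nu$ in the rational span of $1,\ln2,\ln3,\ln5$.

After multiplication by $a^5/\nu$, the $e^{10}$ coefficient on the right of (C1) lies in the same span. On the left it also contains a nonzero rational multiple of $\ln7$. This is impossible, because $1,\ln2,\ln3,\ln5,\ln7$ are linearly independent over $\mathbb Q$, by the transcendence of Euler's number and unique factorisation. ∎

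In parts (b) and (c), Lemma (iii) shows that agreement with GR excludes $u^{3/2}$ terms and logarithmic $u^2$ terms from the isotropic metric. An energy map does not affect this, since it multiplies each leading variation by $1+O(p^2)$. Thus (A5) applies.

**Proof of Theorem 2(b).** Multiply (A6) by $\sqrt{1+\lambda E/2}$ and insert (G3). Eliminating $q$ between the $E$ and $E^2$ terms gives

$$
5\lambda^2+2(15-\nu)\lambda=35+30\nu+3\nu^2 .
$$

Its positive root is the 2PN solution of [3]. For $0<\nu\le1/4$, evaluating both sides at $\lambda=1$ and $\lambda=3/2$ shows that this root lies in $(1,3/2)$.

The $E^3$ term requires $128t_3+32t_2\lambda-4t_1\lambda^2+\lambda^3=0$, that is,

$$
(\lambda-1)(\lambda^2-14\lambda+21)+\nu(105-15\nu-5\nu^2)+\nu\lambda(30+3\nu+\lambda)=0 .
$$

All three summands are positive, which is a contradiction. ∎

**Proof of Theorem 2(c).** An energy map replaces $y$ in (A5) by an arbitrary power series $y(E)$ with $y(0)=0$ and $y'(0)\ne0$. Agreement through $e^8$ up to 4PN makes $t_1,t_2,\Phi_1,\Phi_2,\Phi_3$ equal to their values for $K_{\rm GR}$. By (G4), $\Phi_3$ is a polynomial in $\nu$.

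Since $\Phi_1\neq0$, the function $\Phi-3$ is a nonzero multiple of $y$. Equation (A5) then implies that $T\sqrt{3-\Phi}$ is affine in $\Phi$. Expanding this condition to second order in $E$ gives

$$
t_2\Phi_1^2-\tfrac12t_1\Phi_1\Phi_2+\tfrac12\Phi_1\Phi_3-\tfrac58\Phi_2^2=0 .
$$

The left side is a polynomial in $\nu$. At the formal value $\nu=5/2$ we have $\Phi_1=0$ and $\Phi_2=105/8$, so this polynomial is not identically zero. It therefore has only finitely many roots. ∎
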